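# Structure functions and the admissible Reynolds number dependence of energy dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of the moments of energy dissipation with the Reynolds number is studied for the forced three-dimensional Navier–Stokes equations. Given intermittent structure function exponents and a mean dissipation of order one, the possible dissipation exponents of order $p\ge1$ are determined exactly. They are the convex functions lying below the multifractal prediction, and above both its tangent at $p=1$ and the prediction for a non-fluctuating dissipative scale. Each of them, including the multifractal one, is realized by explicit smooth time-periodic flows. These flows receive their energy from a uniformly smooth force. They also involve a small-scale force, which does vanishing work and is asymptotically small compared with the viscous term. In this class of flows the multifractal relation is a sharp inequality and not an identity.

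## I. Introduction

Measurements in fully developed turbulence [1,2] indicate that the moments of the longitudinal velocity increment follow power laws,

$$S_q(\ell)=\langle|\delta u(\ell)|^q\rangle\sim\ell^{\zeta_q},\tag{1}$$

with $\zeta_q$ concave and $\zeta_3=1$. They also indicate that the dissipation, usually measured through the surrogate

$$\varepsilon=15\nu\,(\partial u/\partial x)^2,\tag{2}$$

keeps a finite mean as the viscosity $\nu$ vanishes, while its higher moments grow:

$$\langle\varepsilon^p\rangle=Re^{\,d_p+o(1)}.\tag{3}$$

We use large-scale units, so that $Re=1/\nu\sim Re_\lambda^2$.

Nelkin [3] obtained $d_p$ from $\zeta_q$ by combining the multifractal model with the fluctuating dissipative scale of Paladin and Vulpiani [4]. His formula was tested in a shell model [5], and then in a water jet by Boffetta and Romano [6], whose $\theta_p$ is our $-d_p$. They compared it with a second formula, based on a non-fluctuating scale, and their data favored Nelkin's. Simulations have since examined such relations at higher resolution [7,8].

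Less is known from the equations of motion. The multifractal model has been matched with a priori bounds on Leray solutions [9]. Structure functions are known to constrain the mean dissipation [10] and the inviscid dissipation measure [11]. Forced solutions with anomalous mean dissipation have been constructed [12,13], and the exponents $\zeta_q$ compatible with the four-fifths law have been classified for one-scale statistics [14]. None of these works determines which $d_p$ can accompany a given $\zeta_q$.

Here we answer this question for all $p\ge1$, in a class of flows that allows any force no larger than the Kolmogorov acceleration. The two formulas compared in [6], together with one tangent line, form the exact boundary of what is possible. The main part of the work is a construction that realizes every convex function within this boundary.

The construction uses flows independent of one coordinate, as in [12], and alternating shears that act as eddy diffusivities for larger scales, an idea of Armstrong and Vicol [15]. Related passive scalar constructions are given in [16], and rough forces without anomalous work appear in [13]. Our shears act one at a time, which makes each stage an exact Fourier multiplier and gives two-sided estimates at every order.

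Section II recalls the predictions and states the result. Section III describes the flows. Section IV gives the proof and the comparison with the predictions, and Section V discusses the limits of the result.

## II. Multifractal predictions and admissible flows

We consider smooth time-periodic solutions of

$$\partial_tu+u\cdot\nabla u+\nabla\Pi=\nu\Delta u+f,\qquad\nabla\cdot u=0\tag{4}$$

on the $2\pi$-periodic cube, one for each small $\nu$. Brackets denote the average over space, over a period, and over the direction $e$ along which (1) and (2) are measured. We write $\|X\|_r=\langle|X|^r\rangle^{1/r}$. Positive constants $c,C$ never depend on $\nu$, and $\asymp$ means equality up to such constants. One has $\langle\varepsilon\rangle=\nu\|\nabla u\|_2^2$, and Korn's inequality gives

$$\langle\varepsilon^p\rangle\asymp\nu^p\|\nabla u\|_{2p}^{2p},\qquad p>1/2.\tag{5}$$

Fix a concave differentiable function $\zeta_q$, $q\ge0$, with $\zeta_0=0$ and $\zeta_3=1$. We assume that its slopes $h_q=d\zeta_q/dq$ lie in an interval $[h_-,h_+]\subset(0,1)$, and that it is intermittent, $h_3<1/3$. The She–Lévêque exponents [17] are an example. The codimension

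$$Z(h)=\sup_{q\ge0}(\zeta_q-qh)\ \ge\ \max(0,1-3h)\tag{6}$$

is nonincreasing, possibly infinite, and satisfies $Z(h_q)=\zeta_q-qh_q$.

In the multifractal model an increment $\ell^h$ has probability $\ell^{Z(h)}$ and is cut off at $\eta(h)=\nu^{1/(1+h)}$. The dissipation there is $Re^{\alpha(h)}$, where $\alpha(h)=(1-3h)/(1+h)$. This leads to Nelkin's exponents

$$d_p^+=\sup_h\Big[p\alpha(h)-\frac{Z(h)}{1+h}\Big]=q-3p,\qquad\text{where } q+\zeta_q=4p.\tag{7}$$

The two forms agree because, for $q$ and $p$ so related,

$$\zeta_q-qh=(1+h)\,[\,p\alpha(h)-(q-3p)\,].\tag{8}$$

In particular $d_p^+=p\,\alpha(\zeta_q/q)$.

If all increments are instead cut off at the mean scale $\bar\eta=\nu^{1/(2-\zeta_2)}$, the $p$-th moment is $\nu^p\bar\eta^{\,\zeta_{2p}-2p}$. Its exponent is the second prediction of [6],

$$d_p^-=\frac{p\zeta_2-\zeta_{2p}}{2-\zeta_2}.\tag{9}$$

We also need the tangent to the convex curve (7) at $p=1$,

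$$d_p^0=(p-1)\,\alpha(h_3).\tag{10}$$

Both $d^0$ and $d^-$ lie below $d^+$ for $p\ge1$. To see this for $d^-$, note that concavity gives $h_q\le1-\zeta_2$, and hence $\eta(h_q)\le\bar\eta$, for $q\ge3$. If $p\ge3/2$, replacing $\bar\eta$ by $\eta(h_{2p})$ can only increase $\nu^p\bar\eta^{\,\zeta_{2p}-2p}$, and it produces the term $h=h_{2p}$ of (7). If $1\le p\le3/2$, convexity and $d^-_{3/2}=\alpha(1-\zeta_2)/2$ give $d_p^-\le d_p^0$.

We call a family of solutions *admissible* if it has three properties.

**(A)** $\langle|u|^2\rangle\asymp1$ and $\langle\varepsilon\rangle\asymp1$.

**(B)** For each $q\ge1$ and $\delta>0$,

$$S_q(\ell)\le C\ell^{\zeta_q-\delta}\quad(0<\ell\le1),\qquad S_q(\ell)\ge c\,\ell^{\zeta_q+\delta}\quad\big(\max\{\bar\eta,\eta(h_q)\}\le\ell\le1\big).$$

**(C)** For each $r>1$, $\|f\|_r\le C(1+\|a_K\|_r)$, where $a_K=\nu^{1/2}|\nabla u|^{3/2}$ is the local Kolmogorov acceleration.

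For $q\ge3$, condition (B) says that (1) holds down to $\bar\eta$. Lower orders may leave the scaling range earlier, at the cutoff predicted in [18]. Condition (C) holds for any uniformly bounded force.

**Theorem.** *A function $d_p$, $p\ge1$, is the exponent (3) of some admissible family if and only if it is convex and*

$$\max\{d_p^0,\,d_p^-\}\le d_p\le d_p^+.\tag{11}$$

*The family can be chosen with $|u|\le C$ and with a force $f=(g,F)$ whose vertical part $F$ and horizontal part $g$ satisfy, for every $r\ge1$:*

1. *$F$ and all its space derivatives are bounded uniformly in $\nu$.*
2. *The mean work of $g$ on each Fourier mode is nonnegative, and its total tends to zero with $\nu$.*
3. *The force $g$ contains only wavenumbers from a fixed sequence $k_m$. Its part $g_m$ at $k_m$ is small compared with the usual estimate of the inertial force: $\|g_m\|_r\le\gamma_mk_mS_{2r}(1/k_m)^{1/r}$, where $\gamma_m\to0$ independently of $\nu$.*
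4. *$\|f\|_r/\|\nu\Delta u\|_r\to0$ and $\|f\|_r/\|a_K\|_r\to0$ as $\nu\to0$.*

## III. Set-up and analysis of a single burst

We take $u=(v,w)$ independent of $x_3$, with vertical component $w$ and with $v$ a horizontal shear at each instant. Then (4) holds with zero pressure if

$$g=\partial_tv-\nu\Delta v,\qquad\partial_tw+v\cdot\nabla w=\nu\Delta w+F.\tag{12}$$

The flow will be a sequence of *bursts*, each starting and ending at rest. Within a burst, a shear pulse moves a little of the energy of $w$ to a higher wavenumber. If this part is destroyed before the next pulse, the pulses act as a diffusion. It is destroyed by finer pulses, and at the last level by viscosity.

### Parameters

Let $j_m=m+j_0$ and $\Gamma_m=\exp(m^{3/2})$. A burst is specified by an exponent $h\in[h_-,h_+]$, a depth $n\ge1$ and a slowness $\vartheta\ge1$. Table I lists the resulting parameters.

| Quantity | Value at level $m$ |
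|---|---|
| Wavenumber | $k_m=2^{j_m}k_{m-1}$, with $k_0=1$ |
| Amplitude ratio | $\rho_m=2^{-hj_m}$ |
| Displacement in one pulse | $s_m=\rho_m/k_{m-1}$ |
| Pulse duration | $t_m=\vartheta\,\Gamma_mk_m^{h-1}$ |
| Number of repetitions | $N_m=j_m^3\lfloor\rho_m^{-2}\rfloor$ |
| Harmonics retained | $J_m=j_m^2$ |

*Table I. Parameters of a burst.*

The integer $j_0$ depends only on $h_\pm$. We take it so large that, for all $m\ge1$,

$$2J_{m-1}k_{m-1}\le\frac{k_m}{10},\qquad2J_{m-1}\rho_m\le\rho_m^{1/2}\le\frac1{10},\qquad1+2j_{m+1}^3\le(k_ms_m)^2.\tag{13}$$

The symbol $E_m$ stands for a factor $\exp[C(m+1)\log(m+2)]$, where $C$ may change from line to line but does not depend on $m$ or on the burst. As $m\to\infty$,

$$k_{m+1}/k_m\le E_m=\Gamma_m^{o(1)},\qquad\Gamma_m=k_m^{o(1)}.$$

With $\tau=1/(\nu k_n^2)$, we use only bursts for which

$$\tau/E_n\le t_n\le\tau/100.\tag{14}$$

Consequently $\nu k_m^2t_m\le1/100$ for all $m\le n$.

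Let $b_m$ be the unit vector along $x_1$ for even $m$ and along $x_2$ for odd $m$. Define the sets of wavevectors

$$D_0=H_0=\{\pm b_0\},\qquad D_m=D_{m-1}+\{lk_mb_m:|l|\le J_m\},\qquad H_m=D_m\setminus D_{m-1}.$$

By (13), $|\xi|\le2J_{m-1}k_{m-1}\le k_m/10$ on $D_{m-1}$, and $|\xi\cdot b_m|\ge0.9\,k_m$ on $H_m$.

### Definition of a burst

Fix a smooth $\phi\ge0$ supported in $(0,1/2)$ with unit integral. An *episode of level* $m\ge1$ starts with the spectrum of $w$ in $D_{m-1}$ and has three stages. Time is counted from the start of each stage.

1. **Pulse.** For a time $t_m$, set $v=V(t)\cos(k_mb_m\cdot x)\,b_{m-1}$, with $V=(s_m/t_m)\phi(t/t_m)$. Let $F$ be the part of $v\cdot\nabla w$ outside $D_m$, so that the spectrum of $w$ stays in $D_m$.
2. **Decay.** If $m<n$, perform $N_{m+1}$ episodes of level $m+1$. If $m=n$, wait for a time $j_n^3\tau$ with $v=0$ and $F=0$.
3. **Removal.** For a time $t_m$, set $v=0$. Choose $F$ so that the free viscous evolution of the modes in $H_m$ is multiplied by $1-\int_0^{t/t_m}\phi$.

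The episode therefore ends with the spectrum in $D_{m-1}$ again.

A burst is one episode of level $0$. It starts from rest, and its first stage is replaced by $v=0$, $F=t_0^{-1}\phi(t/t_0)\cos x_1$. Near every junction between stages $v$ and $F$ vanish, so the solution is smooth.

### Effect of a pulse

A pulse couples a mode $\xi\in D_{m-1}$ only to the modes $\xi+lk_mb_m$, and different $\xi$ give disjoint chains. Starting from $c_l=\delta_{l0}$, their amplitudes obey

$$\dot c_l=-\tfrac i2V\,(\xi\cdot b_{m-1})(c_{l-1}+c_{l+1})-\nu|\xi+lk_mb_m|^2c_l,\qquad|l|\le J_m,$$

with $c_l=0$ outside this range. Put $\beta=s_m|\xi\cdot b_{m-1}|$, so that $\beta\le\rho_m^{1/2}\le1/10$.

Expand the solution in powers of $V$. The term of order $a$ has $\ell^1$ norm at most $\beta^a/a!$ and is supported on $|l|\le a$ with $l\equiv a\pmod2$. It is real for even $a$. Moreover $\sum|c_l|^2$ does not increase. Thus, throughout the pulse,

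$$|c_0|\le1,\qquad\sum_l|l|\,|c_l|\le2\beta,\qquad|c_{\pm J_m}|\le2\beta^{J_m}.\tag{15}$$

At the end of the pulse, the first-order term of $c_1$ has modulus $\beta/2$ and the second-order term of $c_0$ equals $-\beta^2/4$, each multiplied by a viscous factor in $[0.98,1]$. The higher terms contribute at most $\beta^3/5$ and $\beta^4/20$ respectively. Hence

$$|c_1|\ge\beta/3,\qquad e^{-\beta^2-\nu|\xi|^2t_m}\le c_0\le e^{-\beta^2/5}.\tag{16}$$

### Effect of an episode

An episode of level $m\ge1$ multiplies each coefficient $\hat w(\xi)$, $\xi\in D_{m-1}$, by a number $\mu_m(\xi)$ with

$$e^{-2s_m^2|\xi|^2}\le\mu_m(\xi)\le e^{-s_m^2(\xi\cdot b_{m-1})^2/5}.\tag{17}$$

This follows by induction downwards from $m=n$. The three stages give

$$\mu_m=c_0\,\mu_{m+1}^{N_{m+1}}\,e^{-\nu|\xi|^2t_m},$$

where the middle factor is replaced by $e^{-\nu|\xi|^2j_n^3\tau}$ if $m=n$. The upper bound comes from (16). For the lower bound, (16), the induction hypothesis and (13) give

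$$-|\xi|^{-2}\log\mu_m\le s_m^2+(1+2j_{m+1}^3)/k_m^2\le2s_m^2.$$

The decay stage of a level-$m$ episode therefore multiplies every mode in $H_m$ by at most

$$e^{-j_m^3/10}.\tag{18}$$

For $m<n$ this is (17) at level $m+1$, applied $N_{m+1}$ times. For $m=n$ it is viscous decay.

### Upper bounds

Let $G_m$ be the maximum over the burst of $\sum_{D_m}|\xi||\hat w(\xi)|$. Within a level-$m$ episode, no coefficient in $D_m$ later exceeds the modulus it has at the end of the pulse. By (15), $G_m\le(1+4k_ms_m)G_{m-1}$. Since $G_0\le1$, we get $G_m\le5^mk_m^{1-h}$.

Let $u^{(m)}$ consist of the modes of $w$ in $H_m$ and the shear of level $m$. Then $u=\sum_mu^{(m)}$, and

$$|u^{(m)}|+\frac{|\nabla u^{(m)}|}{k_m}\le E_mk_m^{-h},\qquad|V|\le\frac{E_mk_m^{-h}}{\vartheta\Gamma_m},\qquad|g_m|\le\frac{E_mk_m^{1-2h}}{(\vartheta\Gamma_m)^2}.\tag{19}$$

In particular $|u|\le C$.

The force $F$ at level $m$ has wavenumbers below $3J_mk_m$. By (15) and (18), the moduli of its Fourier coefficients sum to at most $Ck_m^Ce^{-cj_m^3}$. Since $\log k_m\le Cj_m^2$, this proves property 1 of the theorem.

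Let $T_m$ be the total time during which $m$ is the deepest level in progress, and put

$$W=k_n^{2h}\tau=1/(\nu k_n^{2-2h}).$$

There are at most $E_mk_m^{2h}$ episodes of level $m$, so (14) gives

$$T_m\le E_mk_m^{2h}t_m\le E_nW\,(k_m/k_n)^{3h-1}.\tag{20}$$

### Lower bounds

The initial forcing supplies an energy of at least $0.24$ per unit volume. During pulses $F$ is orthogonal to $w$. By (18), all the removals together extract at most

$$\sum_{m\ge0}4\,(25j_m^3)^m\,e^{-j_m^3/5}.$$

We enlarge $j_0$ so that this is below $0.01$. Each burst then dissipates an energy of at least $1/5$ by viscosity.

Next we follow the modes $\xi_m=\sum_{i\le m}k_ib_i$, which satisfy $k_m\le\xi_m\cdot b_m\le|\xi_m|\le1.1k_m$. Call the level-$0$ episode *leading*, and also the first $\lfloor\rho_m^{-2}\rfloor$ episodes inside any leading episode of level $m-1$. There are at least $k_m^{2h}/E_m$ leading episodes of level $m$.

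When one of them starts, (17) shows that $|\hat w(\xi_{m-1})|$ retains at least a fraction $e^{-3}$ of its value at the end of the parent's first stage. By (16), the pulse creates a coefficient at $\xi_m$ that is at least $\rho_m/3$ times as large. By induction,

$$|\hat w(\xi_m)|\ge k_m^{-h}/E_m\quad\text{and}\quad v=0\qquad\text{for a total time at least }k_m^{2h}t_m/E_m,\tag{21}$$

namely during the second half of the first stage of each leading episode. For $m=n$ this time is at least $W/E_n$.

Write $[X]$ for the time integral over the burst of the average of $X$ over space and direction. An $L^q$ norm dominates every Fourier coefficient, so (21) gives

$$\big[|\delta u(\ell)|^q\big]\ge E_m^{-1}k_m^{2h}t_m\,(\ell k_m^{1-h})^q,\qquad\ell\le1/k_m,\quad q\ge1.\tag{22}$$

Similarly, for $p\ge1$,

$$E_n^{-1}W^{1-p}\le\big[\nu^p|\nabla u|^{2p}\big]\le E_nW^{1-p}.\tag{23}$$

The lower bound is (21) at $m=n$. The upper bound follows by summing over the deepest level with (19) and (20), because $2p(1-h)+3h-1>0$.

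## IV. Results and comparison with the predictions

### Realization of the exponents

Let $d_p$ be convex and satisfy (11). We use bursts for which

$$100\,\nu\,\Gamma_nk_n^{1+h}\le1,\tag{24}$$

and assign to each type a rate $\lambda$.

The *main burst* has $h=h_3$, $\vartheta=1$, and the largest $n$ allowed by (24). Maximality gives (14). Its rate is $\lambda=1$.

For the *side bursts*, let $\mathcal H_n$ consist of $n+1$ equally spaced points of $[h_-,h_+]$, including the endpoints. We use every pair $(h,n)$ with $h\in\mathcal H_n$ that satisfies (24), and fix $\vartheta\ge1$ by $t_n=\tau/100$. The rate is

$$\lambda=\frac{P}{\Gamma_nW},\qquad P=\min\Big\{k_n^{-Z(h)},\ \inf_{p\ge1}Re^{d_p}W^p\Big\}.\tag{25}$$

Thus $P$ is the largest probability that both prescribed sets of exponents permit.

There are finitely many types for each $\nu$. Choose $Q$ so large that $Q\lambda\ge1$ whenever $\lambda>0$. One period of the flow consists of $\lceil Q\lambda\rceil$ bursts of each type.

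The field $u^{(m)}$ is present in a burst for a time at most $\sum_{i\ge m}T_i$. For a side burst, (20), (25) and (6) give

$$\lambda\sum_{i\ge m}T_i\le\frac{E_n}{\Gamma_n}k_n^{-Z(h)}\max\{1,(k_n/k_m)^{1-3h}\}\le\frac{E_n}{\Gamma_n}k_m^{-Z(h)}.\tag{26}$$

The factors $E_n/\Gamma_n$ have a bounded sum over all types. For the main burst $Z(h_3)=1-3h_3>0$, so for every small $\delta>0$

$$\sum_{i\ge m}T_i\le\sum_{i\ge m}E_i\Gamma_ik_i^{3h_3-1}\le Ck_m^{-Z(h_3)+\delta}.\tag{27}$$

Taking $m=0$ shows that the period lies between $Q$ and $CQ$. Hence, for $X\ge0$,

$$\langle X\rangle\asymp\sum_{\text{types}}\lambda\,[X].\tag{28}$$

*Structure functions.* Since $qh+Z(h)\ge\zeta_q$, equations (19) and (26)–(28) give

$$\|u^{(m)}\|_q+k_m^{-1}\|\nabla u^{(m)}\|_q\le Ck_m^{-\zeta_q/q+\delta}$$

for every small $\delta$. As $0<\zeta_q/q<1$, we obtain

$$S_q(\ell)^{1/q}\le C\sum_m\min(1,\ell k_m)\,k_m^{-\zeta_q/q+\delta}\le C\ell^{\zeta_q/q-\delta}.$$

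This is the upper bound in (B).

For the lower bound, observe that $P=k_n^{-Z(h)}$ whenever $k_n\le1/\bar\eta$. Indeed, for all $p\ge1$,

$$k_n^{-Z(h)}W^{-p}\le\nu^pk_n^{2p-\zeta_{2p}}\le Re^{d_p^-}\le Re^{d_p}.\tag{29}$$

Let $\ell$ be small and in the range stated in (B). Choose $n$ with $k_n\le\ell^{\delta-1}<k_{n+1}$, and $h\in\mathcal H_n$ with $h_q\le h\le h_q+1/n$. Since $\nu\le\ell^{1+h_q}$, condition (24) holds once $\ell$ is below some $\ell_0$ independent of $\nu$. Also $qh+Z(h)\le\zeta_q+q/n$. By (22) at $m=n$, this type alone gives

$$S_q(\ell)\ge\frac{(\ell k_n)^q\,k_n^{-qh-Z(h)}}{E_n\Gamma_n}\ge\ell^{\,\zeta_q+q\delta+o(1)}\qquad(\ell\to0),$$

uniformly in $\nu$. For $\ell\ge\ell_0$ we use (22) at $m=0$ for the main burst. As $\delta$ is arbitrary, (B) follows.

*Moments of dissipation.* By (23) and (25), the side bursts contribute at most $C\,Re^{d_p}$ to $\nu^p\langle|\nabla u|^{2p}\rangle$. The main burst has $1/W=Re^{\alpha(h_3)+o(1)}$ and contributes $Re^{d_p^0+o(1)}$. Since $d^0\le d$, equation (5) gives $\langle\varepsilon^p\rangle\le Re^{d_p+o(1)}$.

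For the reverse inequality fix $p>1$, and let $\alpha_*$ be the slope of a supporting line of $d$ at $p$. From $d_1=0$ and $d\ge d^0$ we get $\alpha_*\ge\alpha(h_3)$. From $d_{p'}\le d^+_{p'}\le p'\alpha(h_-)$ for all $p'\ge1$ we get $\alpha_*\le\alpha(h_-)$. Hence $\alpha_*=\alpha(h_*)$ for some $h_*\in[h_-,h_3]$.

For such $h_*$ the supremum in (6) can be restricted to $q\ge3$. Then (8) and $d\le d^+$ give

$$\frac{Z(h_*)}{1+h_*}=\sup_{p'\ge1}(p'\alpha_*-d^+_{p'})\le\sup_{p'\ge1}(p'\alpha_*-d_{p'})=p\alpha_*-d_p.\tag{30}$$

Take the largest $n$ for which (24) holds with $h_*+1/n$ in place of $h$, and choose $h\in\mathcal H_n\cap[h_*,h_*+1/n]$. Then

$$k_n\le Re^{1/(1+h_*)},\qquad1/W\le Re^{\alpha_*},$$

and both are equalities up to factors $Re^{o(1)}$. By (30), both entries of the minimum in (25) are at least $Re^{d_p-p\alpha_*}$. This type therefore contributes at least

$$\frac{PW^{-p}}{E_n\Gamma_n}\ge Re^{\,d_p-o(1)}.$$

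This proves (3) for $p>1$. The case $p=1$ will follow from (A).

### Size of the force

Property 1 was proved in Section III. By (19), (20) and (22), every burst satisfies

$$[|g_m|^r]\le E_m\Gamma_m^{-2r}\,k_m^r\,\big[|\delta u(1/k_m)|^{2r}\big].$$

Summing over bursts gives property 3, with $\gamma_m=E_m\Gamma_m^{-2}$.

For the other two properties we use

$$(k_m/k_n)^h\le C(\Gamma_m/\Gamma_n)^{2r},\qquad m\le n,\tag{31}$$

which holds because $k_m^{h_-}\Gamma_m^{-2r}$ is eventually increasing.

By (12) and periodicity, the mean work of $g$ on the mode $\xi$ is $\nu|\xi|^2\langle|\hat v(\xi)|^2\rangle\ge0$. Equations (19), (20) and (31) give $[\nu|\nabla v|^2]\le E_n\Gamma_n^{-2}$, which tends to zero with increasing depth, and every burst lasts at least a unit time. In bursts of bounded depth $\nabla v$ is bounded, so they contribute $O(\nu)$ to the mean work. This proves property 2.

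The energy balance now gives $\langle\varepsilon\rangle=\langle Fw\rangle+o(1)\le C$. The main bursts give $\langle\varepsilon\rangle\ge c$ and, by (21) at $m=0$, $\langle|u|^2\rangle\ge c$. Hence (A) holds.

For property 4, put $A=\nu k_n^{2-h}$. By (21) and (24),

$$[|\nu\Delta u|^r]\ge WA^r/E_n,\qquad[a_K^r]\ge WA^r/E_n.\tag{32}$$

If $h\ge1/2$, or if the depth is bounded, then $g$ is bounded by (19). If $h<1/2$, equations (14) and (19) give

$$|g_m|\le E_nA\,(k_m/k_n)^{1-2h}\,\Gamma_n/\Gamma_m^2.$$

Since $r(1-2h)+3h-1\ge h$, equations (20) and (31) then give

$$[|g|^r]\le E_n\Gamma_n^{-r}WA^r.$$

Comparison with (32) shows that $\langle|f|^r\rangle\le C_\delta+\delta\langle|\nu\Delta u|^r\rangle$ for every $\delta>0$, and likewise with $a_K$. Both $\langle|\nu\Delta u|^r\rangle$ and $\langle a_K^r\rangle$ diverge, because the main burst has $WA^r\ge k_n^{h_3-o(1)}$. This proves property 4 and condition (C), and completes the construction.

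### Necessity of the bounds

Consider now any admissible family. Convexity of $d_p$ follows from Hölder's inequality.

Let $u_j$, $j\ge0$, be the Littlewood–Paley part of $u$ at wavenumber $2^j$. On solenoidal fields, the average over directions of $e\,\delta u(\ell)$ is a Fourier multiplier. Its symbol is $-\Lambda(\ell|\xi|)$, where $\Lambda(y)$ is the spherical mean of $e_1^2(1-\cos ye_3)$. Since $\Lambda$ is smooth and positive for $y>0$, the multiplier can be inverted on an annulus, and

$$\|u_j\|_q\le C\,S_q(2^{-j})^{1/q}.\tag{33}$$

Fix $p>3/4$, put $r=4p/3$, and define the finite quantities

$$B(\sigma)=\sup_j2^{j\sigma}\|u_j\|_{4p/(1+\sigma)},\qquad0<\sigma\le2.$$

Let $K_j$ be the kernel of the $j$-th projection composed with the projection on solenoidal fields, and let $\delta_yu=u(x-y)-u(x)$. Expanding the product of increments, as in [19], we obtain from (4)

$$(\partial_t+u\cdot\nabla-\nu\Delta)u_j=K_j*f-\sum_l\int\partial_lK_j(y)\,(\delta_yu)_l\,\delta_yu\,dy.\tag{34}$$

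Since $\|\delta_yu\|_{2r}\le C|y|^{1/2}B(1/2)$, the last term has $L^r$ norm at most $CB(1/2)^2$.

We use the nonlinear Bernstein inequality [20]: if $\psi$ has its spectrum in an annulus of radius $2^j$ and $1<r<\infty$, then

$$\int|\psi|^{r-2}|\nabla\psi|^2\ge c\,4^j\int|\psi|^r.$$

For $r\le2$ this follows from Hölder's inequality and $\|\nabla\psi\|_r\ge c2^j\|\psi\|_r$. For $r\ge2$ one writes $\psi=\nabla\cdot\Psi$ with $\|\Psi\|_r\le C2^{-j}\|\psi\|_r$, integrates $\int|\psi|^r$ by parts, and applies Hölder's inequality.

Multiply the equation for each component $\psi$ of $u_j$ by $|\psi|^{r-2}\psi$ and average. The time derivative and the transport term vanish, which leaves

$$\nu B(2)\le C\big(B(1/2)^2+\|f\|_r\big).\tag{35}$$

Let $q+\zeta_q=4p$, and suppose that $\zeta_q/q\le1/2$. This holds for all $p\ge1$ and for $p$ slightly below $1$. Take $0<h<\zeta_q/q$. The order $q'=4p/(1+h)$ exceeds $q$, so $\zeta_{q'}>4p-q'=hq'$. By (B) and (33), $2^{jh}\|u_j\|_{q'}$ decays geometrically in $j$, uniformly in $\nu$.

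Write $B(2)=\kappa^{2-h}$. Hölder interpolation between $\sigma=h$ and $\sigma=2$ gives

$$B(1/2)\le C\kappa^{1/2-h},\qquad\|\nabla u\|_{2p}\le C\sum_j2^j\|u_j\|_{2p}\le C\kappa^{1-h}.$$

With (C), inequality (35) becomes

$$\nu\kappa^{2-h}\le C\big(\kappa^{1-2h}+1+\nu^{1/2}\kappa^{3(1-h)/2}\big).$$

If $\kappa\ge1$, the quantity $X=\nu\kappa^{1+h}$ therefore satisfies $X\le C(1+X^{1/2})$. In all cases $\kappa\le C/\eta(h)$, and so $\langle\varepsilon^p\rangle\le C\,Re^{p\alpha(h)}$. Letting $h$ increase to $\zeta_q/q$ gives

$$\langle\varepsilon^p\rangle\le Re^{\,d_p^++o(1)}.\tag{36}$$

For $p'<1<p$, Hölder's inequality gives

$$\langle\varepsilon\rangle^{p-p'}\le\langle\varepsilon^{p'}\rangle^{p-1}\langle\varepsilon^p\rangle^{1-p'}.$$

By (A) and (36), $d_p\ge-(p-1)\,d^+_{p'}/(1-p')$ for $p'$ close to $1$. The limit $p'\to1$ is $d_p\ge d_p^0$.

Finally, an increment is an integral of the derivative, so

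$$\langle\varepsilon^p\rangle\ge(15\nu/\ell^2)^p\,S_{2p}(\ell).\tag{37}$$

At $\ell=\bar\eta$, condition (B) gives $d_p\ge d_p^-$ for $p\ge3/2$. For smaller $p$ we have $d_p^-\le d_p^0$. This completes the proof of the theorem.

### Comparison with the predictions

If $\zeta_q$ is strictly concave, the interval (11) has positive length for every $p>1$. For the She–Lévêque exponents, $\zeta_q=q/9+2[1-(2/3)^{q/3}]$, its endpoints to two decimals are

$$0.10\le d_2\le0.18,\qquad0.24\le d_3\le0.50.$$

The flatness of the velocity derivative can thus grow like any power from about $Re_\lambda^{0.20}$ to about $Re_\lambda^{0.36}$, with all the $\zeta_q$ unchanged.

Prediction (7) is attained at all orders $p\ge1$ by a single family. Prediction (9) is attained at exactly those orders where it is not below the tangent (10).

The quantity measured in [6] is the right side of (37) at a fixed multiple $\ell^*\ge1$ of $\bar\eta$. By (B), its exponent before normalization is $d_p^-$ for every admissible family and every $p\ge3/2$. In the limit of large $Re$, a measurement at fixed $\ell^*$ therefore gives the same exponents for all the flows constructed here.

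## V. Remarks and conclusions

We have determined all the dissipation exponents of order $p\ge1$ that are compatible with the Navier–Stokes equations under conditions (A)–(C). The behavior reported in [6], a mean dissipation of order one together with Nelkin's power laws, occurs in exact solutions for every spectrum considered. So does every other convex behavior allowed by (11). A derivation of Nelkin's equality must therefore use more than the equations, the zeroth law, scaling down to the mean dissipative scale, and smallness of the force in the sense of the theorem.

The bounds (11) apply to admissible flows driven only at large scales, but our examples are not of that kind. The force $g$ depends on $\nu$ and is unbounded as $\nu\to0$, although it is small in the relative sense of properties 2–4. The flows do not depend on $x_3$, their intermittency is temporal, and the side bursts may last much longer than a turnover time. Spectra that saturate at high order are excluded by the assumption $h_->0$.

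All the statements are asymptotic, so they do not conflict with the agreement found in [6] at finite Reynolds number. Which function in (11) is selected by turbulence with a fixed large-scale force remains open.
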